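\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remarks}{Remarks}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\be}{\breve\epsilon}
\newcommand{\he}{\hat\epsilon}
\newcommand{\HS}{\mathrm{HS}}

\title{A short proof of the sparsity oracle inequalities\\ in multiple kernel learning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The oracle inequalities of Koltchinskii and Yuan for multiple kernel learning are revisited. They concern empirical risk minimization with a penalty made of empirical $L_2$ norms and reproducing kernel Hilbert space norms, weighted according to the spectra of the Gram matrices. A short self-contained proof is given. The only exponential inequality it needs is a bound for sums of independent vectors in a Hilbert space, which is proved in a few lines. Talagrand's inequality, estimates of localized Rademacher complexities and peeling are all avoided. The argument also improves the probability bound and removes the assumption linking the number of kernels to the sample size.
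\end{abstract}

\section{Introduction}

Let $(X,Y)$ be a random pair in $S\times T$, with $S$ a measurable space and $T\subset\R$ a Borel set, and let $(X_1,Y_1),\ldots,(X_n,Y_n)$ be an i.i.d.\ sample from its law $P$. We write $\Pi$ for the law of $X$, and $P_n,\Pi_n$ for the empirical counterparts of $P,\Pi$. Integrals are written as $Pg$, $\Pi_nf$ and so on. The norms of $L_2(\Pi)$ and $L_2(\Pi_n)$ are abbreviated to $\|\cdot\|_\Pi$ and $\|\cdot\|_{\Pi_n}$.

Given a loss $\ell:T\times\R\to\R_+$ and a prediction rule $f:S\to\R$, put $(\ell\circ f)(x,y):=\ell(y,f(x))$. If $f_*$ minimizes $P(\ell\circ f)$ among measurable functions, then
\[
\Ec(f):=P(\ell\circ f)-P(\ell\circ f_*)\ge0
\]
is the \emph{excess risk} of $f$. In this paper a numerical constant is an absolute one.

\subsection{Kernels and their spectra}

Consider a dictionary of $N\ge2$ symmetric nonnegative definite kernels $K_1,\ldots,K_N$ on $S$ with $K_j(x,x)\le1$. As is customary, the kernels are assumed measurable and their reproducing kernel Hilbert spaces (RKHS) $\Hc_1,\ldots,\Hc_N$ separable. Let $\lambda_k^{(j)}$ be the eigenvalues of the integral operator with kernel $K_j$ in $L_2(\Pi)$, and let $\hat\lambda_k^{(j)}$ be those of the matrix $(n^{-1}K_j(X_i,X_l))_{i,l\le n}$. Following \citet{Men02}, we measure the size of $\Hc_j$ by
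\[
\breve\gamma_j(\delta):=\Bigl(\frac1n\sum_{k\ge1}(\lambda_k^{(j)}\wedge\delta^2)\Bigr)^{1/2},
\qquad
\hat\gamma_j(\delta):=\Bigl(\frac1n\sum_{k=1}^n(\hat\lambda_k^{(j)}\wedge\delta^2)\Bigr)^{1/2}.
\]
Fix $A\ge1$, set $\epsilon_0:=\sqrt{A\log N/n}$ and define
\begin{equation}\label{eps}
\be_j:=\inf\bigl\{\epsilon\ge\epsilon_0:\ \breve\gamma_j(\delta)\le\epsilon\delta+\epsilon^2\ \text{ for all }\delta\in(0,1]\bigr\}.
\end{equation}
The same formula with $\hat\gamma_j$ in place of $\breve\gamma_j$ defines $\he_j$. Unlike $\be_j$, it can be computed from the data.

\subsection{Estimation with a double penalty}

Let $\Hc^{(N)}:=\Hc_1\times\cdots\times\Hc_N$. A single letter $f$ will stand both for a vector $(f_1,\ldots,f_N)\in\Hc^{(N)}$ and for the function $f_1+\cdots+f_N$. For a bounded convex set $D\subset\Hc^{(N)}$ and $\tau\ge1$, let $\hat f$ be a measurable solution of
\begin{equation}\label{erm}
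\hat f\in\mathop{\arg\min}_{f\in D}\bigl[P_n(\ell\circ f)+\hat\Omega(f)\bigr],
\qquad
\hat\Omega(f):=\sum_{j=1}^N\bigl(\tau\he_j\|f_j\|_{\Pi_n}+\tau^2\he_j^2\|f_j\|_{\Hc_j}\bigr).
\end{equation}
This estimator is due to \citet{KY10}, referred to below as KY. They showed that its excess risk is, roughly, of the order $\sum_{j\in J}\be_j^2$ whenever $f_*$ is well approximated using only the kernels $K_j$, $j\in J$. Neither $J$ nor $\Pi$ has to be known. Closely related penalties for additive models were studied by \citet{MGB09}, \citet{RWY12}, \citet{SS13}, \citet{TZ19} and \citet{HSS22}. These papers work with the least squares loss or under entropy conditions. The only earlier proof we know of the inequalities of KY, for a general loss and the weights $\he_j$, is the original one.

\subsection{The method of proof}

The original proof passes from $\he_j$ to $\be_j$ through auxiliary critical radii defined by localized Rademacher processes. It relies on the two-sided estimates of \citet{Men02} and on repeated use of the concentration inequality of \citet{Tal96} over dyadic shells. The empirical process of the loss is then bounded over a two-parameter grid, and a further argument deals with the values outside the grid. We replace all this by three steps.

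First, each kernel is examined at the single scale $\be_j$. Everything we need to know about it is carried by three sums of independent vectors, and one elementary bound (Lemma~\ref{hilbert}) applies to all three. Second, a multiple of the penalty is subtracted from the empirical process. The \emph{expected} supremum then becomes exponentially small, so that Markov's inequality suffices. Third, by convexity, this bound is needed on one ball only.

Each step has precedents. Regularized covariance operators are a standard tool in kernel ridge regression [see \citet{CDV07}], and the empirical and true effective dimensions were compared by \citet{RCR15} and \citet{Muc18}. The latter comparison at scale $\epsilon$ and confidence $1-e^{-t}$ assumes $n\epsilon^2\gtrsim t^2$, whereas we have only $n\epsilon^2\gtrsim t$. The inequality of Lemma~\ref{hilbert} is not new: up to constants it follows from Talagrand's, and martingale bounds of this type are given by \citet{Jan26}. Proving such bounds through a smooth function of the norm is the method of \citet{Pin94}. Processes with a subtracted term appear in \citet{LR14} and \citet{LRS15}, and the form of the contraction principle of \citet{LT91} that we use is that of \citet{MZ03}. Localization by convexity is taken from \citet{vdG08}. Our contribution is to combine these devices so that none of the heavier tools is needed. No result of the papers just cited is used without proof.

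Section~\ref{sec:oracle} contains the statements, and Section~\ref{sec:prelim} treats a single kernel. The oracle inequalities are proved in Section~\ref{sec:proofs}, using a bound on the empirical process that is established in Section~\ref{sec:process}.

\section{Oracle inequalities}\label{sec:oracle}

Since $D$ is bounded and $K_j(x,x)\le1$, the number $R_D:=\sup_{f\in D}\sup_{x\in S}|f(x)|$ is finite.

\subsection{Conditions on the loss}

We assume that $\ell(\cdot,0)$ is bounded and that there are $L_*\ge1$ and $m_*>0$ such that, for each $y\in T$, on the interval $[-R_D,R_D]$,
\[
u\mapsto\ell(y,u)\ \text{ is $L_*$-Lipschitz},\qquad u\mapsto\ell(y,u)-m_*u^2\ \text{ is convex}.
\]
The ``losses of quadratic type'' of KY satisfy these conditions with the constants $L_*,m_*$ defined there. For $f,g\in D$, the second condition gives
\[
0\le\Ec\Bigl(\frac{f+g}2\Bigr)\le\frac{\Ec(f)+\Ec(g)}2-\frac{m_*}4\|g-f\|_\Pi^2,
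\]
and therefore
\begin{equation}\label{curv}
m_*\|g-f\|_\Pi^2\le2\bigl(\Ec(f)+\Ec(g)\bigr).
\end{equation}

\subsection{Geometric characteristics of the dictionary}

For $J\subset\{1,\ldots,N\}$ and $0<b<\infty$, let $C_J^{(b)}$ be the cone of those $h\in\Hc^{(N)}$ for which $\sum_{j\notin J}\|h_j\|_\Pi\le b\sum_{j\in J}\|h_j\|_\Pi$, and let $C_J^{(\infty)}:=\Hc^{(N)}$. The dependence between the spaces $\Hc_j$ enters the bounds through
\[
\beta_{2,b}(J):=\inf\Bigl\{\beta>0:\ \Bigl(\sum_{j\in J}\|h_j\|_\Pi^2\Bigr)^{1/2}\le\beta\,\|h_1+\cdots+h_N\|_\Pi\ \text{ for all }h\in C_J^{(b)}\Bigr\},
\]
with $\inf\emptyset=\infty$. This is an analogue of the reciprocal of the restricted eigenvalue of \citet{BRT09}.

\subsection{Bounds on the excess risk}

An oracle is a nonrandom $f\in D$. Its support is $J_f:=\{j:f_j\ne0\}$, and $d(f):=\operatorname{card}(J_f)$. The next two results are Theorems 2 and 3 of KY. The first allows the $\be_j$ to be of different orders.

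\begin{theorem}\label{th1}
There are numerical constants $B,C_1,C_2>0$ with the following property. If $\tau\ge BL_*$, then for every oracle $f\in D$, with probability at least $1-3N^{-A}$,
\begin{multline*}
\Ec(\hat f)+C_1\Bigl(\tau\sum_{j=1}^N\be_j\|\hat f_j-f_j\|_\Pi+\tau^2\sum_{j=1}^N\be_j^2\|\hat f_j\|_{\Hc_j}\Bigr)\\
\le2\Ec(f)+C_2\tau^2\sum_{j\in J_f}\be_j^2\Bigl(\frac{\beta_{2,\infty}^2(J_f)}{m_*}+\|f_j\|_{\Hc_j}\Bigr).
\end{multline*}
\end{theorem}

When the $\be_j$ are comparable, a cone with finite $b$ can be used.

\begin{theorem}\label{th2}
There are numerical constants $B,C_1,C_2,b>0$ with the following property. Let $\be>0$ and $\Lambda\ge1$ satisfy $\Lambda^{-1}\le\be_j/\be\le\Lambda$ for all $j$. If $\tau\ge BL_*$, then for every oracle $f\in D$, with probability at least $1-3N^{-A}$,
\begin{multline*}
\Ec(\hat f)+C_1\Bigl(\frac{\tau\be}{\Lambda}\sum_{j=1}^N\|\hat f_j-f_j\|_\Pi+\frac{\tau^2\be^2}{\Lambda^2}\sum_{j=1}^N\|\hat f_j\|_{\Hc_j}\Bigr)\\
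\le2\Ec(f)+C_2\Lambda^2\tau^2\be^2\Bigl(\frac{\beta_{2,b\Lambda^2}^2(J_f)}{m_*}\,d(f)+\sum_{j\in J_f}\|f_j\|_{\Hc_j}\Bigr).
\end{multline*}
\end{theorem}

\begin{remarks}
1. KY assume $A\ge4$ and $\log N\ge2\log\log n$, and their probability bound is $1-3N^{-A/2}$. Here $A\ge1$ is enough and $n$ is unrestricted. The factor $2$ can be lowered to $1+\eta$; see Theorem~\ref{main}.

2. In Theorem 3 of KY, the two factors $\Lambda^2$ multiplying and dividing $\tau^2\be^2$ above are printed as $\Lambda$. This makes no difference if $C_1,C_2$ may depend on the constant $\Lambda$. With absolute constants the square is what their derivation gives, and the printed form cannot hold. To see this, take $X$ uniform on $\{-1,1\}^N$, $K_j(x,x')=x_jx_j'$, $Y$ the first coordinate of $X$, the square loss, and $D$ the unit $\ell_1$-ball of coefficients. For $A\ge4$ we have $\he_j=\be_j=\epsilon_0$, so (\ref{erm}) is a LASSO, and $\hat f\notin\{0,f_*\}$ for every sample once $n$ is large. Now let $\Lambda\to\infty$. The printed inequality would force $\hat f=f_*$ (take $f=f_*$, $\be=\epsilon_0/\Lambda$) and also $\hat f=0$ (take $f=0$, $\be=\Lambda\epsilon_0$), each with positive probability.

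3. The series defining $\breve\gamma_j$ runs over all eigenvalues, as in Sections 1.1 and 3.2 of KY. In their Section 1.3 its upper limit is printed as $n$, but with that reading $\he_j$ and $\be_j$ would not be comparable. For the kernel $\mathbf 1\{x=x'\}$, $\Pi$ uniform on $M\gg n^2$ points and $n$ large, the truncated sum gives $\epsilon_0$, while $\he_j$ is of the order $n^{-1/4}$.
\end{remarks}

\section{Preliminary bounds}\label{sec:prelim}

\subsection{Sums of independent vectors}

\begin{lemma}\label{hilbert}
Let $\xi,\xi_1,\ldots,\xi_n$ be i.i.d.\ vectors in a separable Hilbert space. Suppose that, for some $s\ge1$ and all $u$,
\begin{equation}\label{hyp}
\|\xi\|\le1,\qquad n\E\|\xi\|^2\le s^2,\qquad n\E\langle\xi,u\rangle^2\le s\|u\|^2.
\end{equation}
Then $W:=s^{-1}\|\sum_{i=1}^n(\xi_i-\E\xi)\|$ satisfies $\mathbb P\{W>6\}\le e^{-s}$ and $\E(W-6)_+\le e^{-s}$.
\end{lemma}

\begin{proof}
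Put $\zeta:=(\xi-\E\xi)/2$, so that $\|\zeta\|\le1$, and $F(x):=(s^2+\|x\|^2)^{1/2}$. Fix $x$ and let $u:=x/F(x)$. By concavity of the square root, and since $F\ge s$,
\[
F(x+\zeta)\le F(x)+\frac{2\langle x,\zeta\rangle+\|\zeta\|^2}{2F(x)}\le F(x)+w,
\qquad w:=\langle u,\zeta\rangle+\frac{\|\zeta\|^2}{2s}.
\]
As $\|u\|\le1$, we have $w\le3/2$, and in this range $e^w\le1+w+w^2$. Centering does not increase second moments, so (\ref{hyp}) yields
\[
\E e^w\le1+\frac{\E\|\zeta\|^2}{2s}+2\E\langle u,\zeta\rangle^2+\frac{\E\|\zeta\|^4}{2s^2}
\le1+\frac s{8n}+\frac s{2n}+\frac1{8n}\le e^{s/n}.
\]
Thus $\E e^{F(x+\zeta)}\le e^{F(x)+s/n}$ for every $x$. Applying this $n$ times, starting from $F(0)=s$, and using $F(x)\ge\|x\|$, we obtain $\E e^{sW/2}\le e^{2s}$. Equivalently, $\E e^{s(W-6)/2}\le e^{-s}$. It remains to note that $\mathbf 1\{y>0\}$ and $y_+$ are both at most $e^{sy/2}$.
\end{proof}

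\subsection{Normalized features of a kernel}

For the rest of this section we work with one kernel $K$ of the dictionary and drop the index $j$. The symbols $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to its RKHS $\Hc$, and $K_x:=K(\cdot,x)$. With the convention $(u\otimes v)h=\langle v,h\rangle u$, let
\[
\Sigma:=\E(K_X\otimes K_X),\qquad\hat\Sigma:=\frac1n\sum_{i=1}^nK_{X_i}\otimes K_{X_i}.
\]
These operators have trace at most $1$, and their quadratic forms are $\|h\|_\Pi^2$ and $\|h\|_{\Pi_n}^2$. If $\iota:\Hc\to L_2(\Pi)$ is the inclusion, then $\Sigma=\iota^*\iota$, while $\iota\iota^*$ is the integral operator with kernel $K$. Hence $\Sigma$ has nonzero eigenvalues $\lambda_k$, and likewise $\hat\Sigma$ has nonzero eigenvalues $\hat\lambda_k$.

Each of the pairs $(\gamma,\epsilon)=(\breve\gamma,\be)$ and $(\gamma,\epsilon)=(\hat\gamma,\he)$ has the following properties.
\begin{enumerate}
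\item[(a)] $\gamma(\delta)\le\epsilon\delta+\epsilon^2$ for all $\delta>0$. Indeed, the infimum in (\ref{eps}) is attained, and $\gamma$ is constant on $[1,\infty)$.
\item[(b)] If $x\ge\epsilon_0$, $a\ge1$ and $\gamma(x)\le ax^2$, then $\epsilon\le ax$. Indeed, $\gamma(\delta)\le\gamma(x)\max(1,\delta/x)\le ax\delta+(ax)^2$.
\item[(c)] If $\epsilon>\epsilon_0$, then $\gamma(\epsilon)\ge\epsilon^2$. Indeed, (b) gives $\gamma(\epsilon)\ge\gamma(x)>x^2$ for $\epsilon_0\le x<\epsilon$.
\end{enumerate}

From now on $\epsilon:=\be$. Define
\[
G:=\Sigma+\epsilon^2I,\qquad\phi(x):=\epsilon\,G^{-1/2}K_x,\qquad q(x):=\frac{\|\phi(x)\|^2}n,\qquad s:=2n\epsilon^2.
\]
Note that $s\ge2A\log N\ge1$. Since $(\lambda\wedge\epsilon^2)/2\le\lambda\epsilon^2/(\lambda+\epsilon^2)\le\lambda\wedge\epsilon^2$, property (a) gives
\begin{equation}\label{trace}
\frac12\breve\gamma^2(\epsilon)\le\Pi q=\frac1n\sum_{k\ge1}\frac{\lambda_k\epsilon^2}{\lambda_k+\epsilon^2}\le\breve\gamma^2(\epsilon)\le4\epsilon^4.
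\end{equation}
It follows that $\phi(X)$ satisfies (\ref{hyp}): we have $\|\phi(x)\|\le\|K_x\|\le1$, $n\E\|\phi(X)\|^2=n^2\Pi q\le s^2$, and $n\E\langle\phi(X),u\rangle^2=n\epsilon^2\langle G^{-1/2}\Sigma G^{-1/2}u,u\rangle\le s\|u\|^2$.

Let $\sigma,\sigma_1,\ldots,\sigma_n$ be independent symmetric random signs, independent of everything else. Each of the three variables
\[
\sigma\phi(X),\qquad\phi(X)\otimes K_X,\qquad\|\phi(X)\|^2/\sqrt s
\]
also satisfies (\ref{hyp}), in $\Hc$, in the space of Hilbert--Schmidt operators and in $\R$, respectively. The first two conditions hold because each has norm at most $\|\phi(X)\|$. The third condition is clear for $\sigma\phi(X)$, and for the scalar variable it follows from $n\E\|\phi(X)\|^4/s\le s$. For the operator, if $\{e_k\}$ is an orthonormal basis of $\Hc$, then
\[
\langle\phi(X)\otimes K_X,M\rangle_{\HS}^2=\langle M^*\phi(X),K_X\rangle^2\le\sum_k\langle\phi(X),Me_k\rangle^2,
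\]
and the right-hand side has expectation at most $(s/n)\|M\|_{\HS}^2$.

The corresponding variables $W$ of Lemma~\ref{hilbert} are
\[
W_1=\frac1s\Bigl\|\sum_{i=1}^n\sigma_i\phi(X_i)\Bigr\|,\qquad
W_2=\frac{\|G^{-1/2}(\hat\Sigma-\Sigma)\|_{\HS}}{2\epsilon},\qquad
W_3=\frac{n^2|(\Pi_n-\Pi)q|}{s^{3/2}},
\]
and the lemma applies to each of them with $e^{-s}\le N^{-2A}$. The first controls the Rademacher process $R_n(h):=n^{-1}\sum_i\sigma_ih(X_i)$. Indeed, $\epsilon h(x)=\langle\phi(x),G^{1/2}h\rangle$ and $\|G^{1/2}h\|^2=\|h\|_\Pi^2+\epsilon^2\|h\|^2$, so
\begin{equation}\label{rad}
R_n(h)\le2W_1\bigl(\epsilon\|h\|_\Pi+\epsilon^2\|h\|\bigr)\quad\text{for all }h\in\Hc,\qquad\E(W_1-6)_+\le N^{-2A}.
\end{equation}

\subsection{Comparison of empirical and population quantities}

The variables $W_2$ and $W_3$ control the norms and the regularization parameters.

\begin{theorem}\label{compare}
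With probability at least $1-2N^{-2A}$,
\begin{gather}
\bigl|\|h\|_{\Pi_n}-\|h\|_\Pi\bigr|\le13\,\be\,\|h\|\quad\text{for all }h\in\Hc,\label{norms}\\
\be/1400\le\he\le100\,\be.\label{radii}
\end{gather}
\end{theorem}

\begin{proof}
We argue on the event $\{W_2\le6,\ W_3\le6\}$. Let $\hat G:=\hat\Sigma+\epsilon^2I$, $p(h):=\|G^{1/2}h\|$ and $\hat p(h):=\|\hat G^{1/2}h\|$. Since $W_2\le6$,
\[
|\hat p^2(h)-p^2(h)|=|\langle G^{1/2}h,\,G^{-1/2}(\hat\Sigma-\Sigma)h\rangle|\le12\epsilon\|h\|\,p(h),
\]
and hence $|\hat p(h)-p(h)|\le12\epsilon\|h\|$. Both $p(h)-\|h\|_\Pi$ and $\hat p(h)-\|h\|_{\Pi_n}$ lie in $[0,\epsilon\|h\|]$, which proves (\ref{norms}).

As $\epsilon\|h\|\le p(h)\wedge\hat p(h)$, we also get $G/169\preceq\hat G\preceq169\,G$, and so the same relations hold between the inverses. Thus $q(x)=n^{-1}\epsilon^2\langle G^{-1}K_x,K_x\rangle$ is within a factor $169$ of $\hat q(x):=n^{-1}\epsilon^2\langle\hat G^{-1}K_x,K_x\rangle$. As in (\ref{trace}), $\hat\gamma^2(\epsilon)/2\le\Pi_n\hat q\le\hat\gamma^2(\epsilon)$. Together with $W_3\le6$ and $n^{-1/2}\le\sqrt2\,\epsilon_0$, this gives
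\begin{equation}\label{emptrace}
\hat\gamma^2(\epsilon)/338\le\Pi_nq\le169\,\hat\gamma^2(\epsilon),\qquad|\Pi_nq-\Pi q|\le24\,\epsilon^3\epsilon_0.
\end{equation}
By (\ref{trace}) and (\ref{emptrace}), $\hat\gamma^2(\epsilon)\le338\cdot28\,\epsilon^4\le(100\epsilon^2)^2$, so $\he\le100\epsilon$ by (b). For the lower bound we may suppose that $\epsilon_0\le\he<\epsilon$. Then $\breve\gamma(\epsilon)\ge\epsilon^2$ by (c) and $\hat\gamma(\epsilon)\le2\he\epsilon$ by (a). Using (\ref{trace}) and (\ref{emptrace}) again,
\[
\epsilon^4\le2\Pi q\le338\,\hat\gamma^2(\epsilon)+48\,\epsilon^3\epsilon_0\le1400\,\epsilon^3\he.\qedhere
\]
\end{proof}

We now return to the whole dictionary and put $c:=1400^2$. By the union bound, there is an event $E$ of probability at least $1-2N^{1-2A}$ on which, for all $j$, (\ref{norms}) holds for $K_j$, and both $\he_j/\be_j$ and $\he_j^2/\be_j^2$ belong to $[c^{-1},c]$.

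\section{Proofs of the oracle inequalities}\label{sec:proofs}

Let $\Kc_J^{(b)}$ be the cone of those $h\in\Hc^{(N)}$ for which $\sum_{j\notin J}\be_j\|h_j\|_\Pi\le b\sum_{j\in J}\be_j\|h_j\|_\Pi$, and let
\[
\beta_b(J):=\inf\Bigl\{\beta\ge0:\ \sum_{j\in J}\be_j\|h_j\|_\Pi\le\beta\,\|h_1+\cdots+h_N\|_\Pi\ \text{ for all }h\in\Kc_J^{(b)}\Bigr\}.
\]
The population version of the penalty is the norm
\[
\Omega(h):=\sum_{j=1}^N\bigl(\tau\be_j\|h_j\|_\Pi+\tau^2\be_j^2\|h_j\|_{\Hc_j}\bigr).
\]
Both theorems of Section~\ref{sec:oracle} follow from the next one. For $\eta=1$ it corresponds to Theorem 8 of KY, with $\be_j$ in place of the equivalent auxiliary radii used there.

\begin{theorem}\label{main}
Let $B:=148c^2$, $b:=4c^2$, $\tau\ge BL_*$ and $0<\eta\le1$. For every oracle $f\in D$, with probability at least $1-(2+\eta^{-1})N^{1-2A}$,
\[
\Ec(\hat f)+\frac{\Omega(\hat f-f)}{4c}\le(1+\eta)\Bigl[\Ec(f)+8c^2\tau^2\Bigl(\sum_{j\in J_f}\be_j^2\|f_j\|_{\Hc_j}+\frac{\beta_b^2(J_f)}{\eta m_*}\Bigr)\Bigr].
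\]
\end{theorem}

The proof uses the following lemma, which is established in Section~\ref{sec:process}.

\begin{lemma}\label{process}
Fix $f\in D$, $r>0$, $\eta>0$ and $\tau\ge1$. With probability at least $1-\eta^{-1}N^{1-2A}$, for all $g\in D$ with $\Omega(g-f)\le r$,
\[
(P-P_n)(\ell\circ g-\ell\circ f)\le\frac{L_*}\tau\bigl(24\,\Omega(g-f)+4\eta r\bigr).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main}]
Write $J:=J_f$ and $\beta:=\beta_b(J)$, which we may assume finite. Fix a number $Q$ strictly larger than the expression in square brackets, and set $r:=8cQ$. We work on the intersection of $E$ with the event of Lemma~\ref{process}, which has the required probability. Let
\[
g:=f+t(\hat f-f),\qquad t:=\frac r{\max\{r,\Omega(\hat f-f)\}},\qquad h:=g-f.
\]
Then $g\in D$ and $\Omega(h)\le r$, with equality unless $g=\hat f$. The criterion in (\ref{erm}) is convex, so its value at $g$ is at most its value at $f$. This means that
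\begin{equation}\label{basic}
\Ec(g)+\hat\Omega(g)-\hat\Omega(f)\le\Ec(f)+(P-P_n)(\ell\circ g-\ell\circ f).
\end{equation}

Since $f_j=0$ for $j\notin J$, the triangle inequality gives
\[
\hat\Omega(g)-\hat\Omega(f)\ge\tau\sum_{j\notin J}\he_j\|h_j\|_{\Pi_n}-\tau\sum_{j\in J}\he_j\|h_j\|_{\Pi_n}+\tau^2\sum_{j=1}^N\he_j^2\bigl(\|h_j\|_{\Hc_j}-2\|f_j\|_{\Hc_j}\bigr).
\]
On $E$, replacing $\Pi_n$ by $\Pi$ changes the right-hand side by at most $13c\tau\sum_j\be_j^2\|h_j\|_{\Hc_j}\le13c\,\Omega(h)/\tau$. Therefore
\[
\hat\Omega(g)-\hat\Omega(f)\ge\Bigl(\frac1c-\frac{13c}\tau\Bigr)\Omega(h)-2c(U+V),
\]
where $U:=\tau\sum_{j\in J}\be_j\|h_j\|_\Pi$ and $V:=\tau^2\sum_{j\in J}\be_j^2\|f_j\|_{\Hc_j}$. We insert this bound and Lemma~\ref{process} in (\ref{basic}). The choice of $B$ ensures that $(24L_*+13c)/\tau\le1/(4c)$ and $4L_*r/\tau\le Q/4$, so
\begin{equation}\label{step}
\Ec(g)+\frac3{4c}\Omega(h)\le\Ec(f)+2c(U+V)+\frac{\eta Q}4.
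\end{equation}

If $h\in\Kc_J^{(b)}$, then $U\le\tau\beta\|h\|_\Pi$. Otherwise $U\le\Omega(h)/b$. In either case, by the inequality $xy\le\eta m_*x^2/8+2y^2/(\eta m_*)$ and by (\ref{curv}),
\[
2cU\le2c\tau\beta\|h\|_\Pi+\frac{\Omega(h)}{2c}\le\frac\eta4\bigl(\Ec(f)+\Ec(g)\bigr)+\frac{8c^2\tau^2\beta^2}{\eta m_*}+\frac{\Omega(h)}{2c}.
\]
Substituting this in (\ref{step}) and recalling the choice of $Q$, we arrive at
\begin{equation}\label{last}
\Bigl(1-\frac\eta4\Bigr)\Ec(g)+\frac{\Omega(h)}{4c}\le\Bigl(1+\frac\eta2\Bigr)Q.
\end{equation}
In particular, $\Omega(h)\le6cQ<r$, which forces $g=\hat f$. Since $1+\eta/2\le(1+\eta)(1-\eta/4)$, inequality (\ref{last}) now yields $\Ec(\hat f)+\Omega(\hat f-f)/(4c)\le(1+\eta)Q$. The probability bound does not depend on $Q$, so we may let $Q$ decrease to the expression in square brackets.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{th1} and~\ref{th2}]
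Apply Theorem~\ref{main} with $\eta=1$, noting that $3N^{1-2A}\le3N^{-A}$ and $\|\hat f_j\|_{\Hc_j}\le\|\hat f_j-f_j\|_{\Hc_j}+\|f_j\|_{\Hc_j}$. By the Cauchy--Schwarz inequality, $\beta_b^2(J)\le\beta_{2,\infty}^2(J)\sum_{j\in J}\be_j^2$. This gives Theorem~\ref{th1} with $C_1=1/(4c)$ and $C_2=17c^2$. Under the assumption of Theorem~\ref{th2}, we have $\Kc_J^{(b)}\subset C_J^{(b\Lambda^2)}$, so $\beta_{2,\infty}$ may be replaced by $\beta_{2,b\Lambda^2}$. It remains to use $\be_j\ge\be/\Lambda$ on the left and $\be_j\le\Lambda\be$ on the right.
\end{proof}

\section{The bound on the empirical process}\label{sec:process}

It remains to prove Lemma~\ref{process}. Let $\Gc:=\{g\in D:\Omega(g-f)\le r\}$, $\kappa:=24L_*/\tau$ and $\ell_g:=\ell\circ g-\ell\circ f$. Consider
\[
Z:=\sup_{g\in\Gc}\bigl[(P-P_n)\ell_g-\kappa\,\Omega(g-f)\bigr].
\]
This variable is nonnegative because $f\in\Gc$. All suprema over $\Gc$ below are measurable, since $\Gc$ is separable. We claim that
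\begin{equation}\label{symm}
\E Z\le\E\sup_{g\in\Gc}\Bigl[\frac2n\sum_{i=1}^n\sigma_i\ell_g(X_i,Y_i)-\kappa\,\Omega(g-f)\Bigr]
\le\E\sup_{g\in\Gc}\bigl[2L_*R_n(g-f)-\kappa\,\Omega(g-f)\bigr].
\end{equation}

The first inequality is the usual symmetrization. By Jensen's inequality, $P$ may be replaced by the empirical measure of an independent sample $(X_i',Y_i')$. The differences $\ell_g(X_i',Y_i')-\ell_g(X_i,Y_i)$ may then be multiplied by $\sigma_i$ without changing the distribution. Finally, the supremum is split between the two samples, each taking half of the term $\kappa\,\Omega(g-f)$.

The second inequality is contraction, applied to one index $i$ at a time. Condition on the data and on all signs except $\sigma_i$. Put $u(g):=2\ell_g(X_i,Y_i)/n$ and $v(g):=2L_*(g-f)(X_i)/n$, and let $a(g)$ collect the remaining terms. Since $|u(g)-u(g')|\le|v(g)-v(g')|$,
\begin{align*}
\E\sup_g\,[a(g)+\sigma_iu(g)]&=\tfrac12\sup_{g,g'}\,[a(g)+a(g')+u(g)-u(g')]\\
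&\le\tfrac12\sup_{g,g'}\,[a(g)+a(g')+|v(g)-v(g')|]=\E\sup_g\,[a(g)+\sigma_iv(g)].
\end{align*}
The last equality holds because $g$ and $g'$ can be interchanged. This proves (\ref{symm}).

Let $W^{(j)}$ be the variable $W_1$ associated with the kernel $K_j$. Summing (\ref{rad}) over $j$ and using $\tau\ge1$, we get $R_n(g-f)\le2\tau^{-1}\Omega(g-f)\max_jW^{(j)}$. The last bracket in (\ref{symm}) is thus at most
\[
\frac{4L_*}\tau\,\Omega(g-f)\Bigl(\max_jW^{(j)}-6\Bigr)\le\frac{4L_*r}\tau\sum_{j=1}^N(W^{(j)}-6)_+.
\]
By the second part of (\ref{rad}), $\E Z\le4L_*r\tau^{-1}N^{1-2A}$. Markov's inequality now gives
\[
\mathbb P\{Z>4\eta L_*r/\tau\}\le\eta^{-1}N^{1-2A},
\]
which is the assertion of the lemma.\qed

\end{document}
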